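\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathscr M}
\newcommand{\N}{\mathcal N}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\p}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\pf}[1][]{\par\medskip\noindent\textbf{Proof#1.} }
\newcommand{\epf}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{The hyperbolic geometric flow with arbitrary initial metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study the hyperbolic geometric flow $\p_t^2g=-2\Ric(g)$ with large initial velocity. Kong, Liu and Xu conjectured that a suitable initial velocity drives any complete metric on the plane to a flat one, and that the same holds on $\R^n$ under a curvature assumption. We prove the conjecture in every dimension, with no assumption on the metric. For every smooth metric on $\R^n$ there is a velocity for which the solution exists for all $t\ge0$, its curvature is $O(t^{-7/4})$, and $g(t)/t$ converges to a complete flat metric. The same holds on closed flat manifolds. On a closed surface, a velocity giving a global solution exists if and only if the Euler characteristic is nonpositive.
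\end{abstract}

\section{Introduction}

Let $\M$ be a smooth manifold of dimension $n\ge2$. The {\it hyperbolic geometric flow} of Kong and Liu \cite{kl} is the equation
\begin{equation}\label{hgf}
\frac{\p^2g_{ij}}{\p t^2}=-2R_{ij}
\end{equation}
for a family of Riemannian metrics on $\M$. Its Cauchy data are
\begin{equation}\label{data}
t=0:\quad g=g_0,\quad \p_tg=k_0,
\end{equation}
where $k_0$ is a symmetric tensor. We ask whether, for a given $g_0$, singularities can be avoided by a good choice of $k_0$.

Kong, Liu and Xu \cite{klx} answered this for metrics $u_0(x)(dx^2+dy^2)$ on $\R^2$, where $u_0$ depends on one variable, is bounded in $C^2$ and is bounded away from zero. They found velocities for which the solution is global, grows like $t$, and has curvature $O(t^{-\gamma})$ for some $\gamma\in(1/2,2]$ depending on the data. They conjectured that every complete metric on a simply connected non-compact surface can be made to converge to a flat metric by the choice of $k_0$. They expected the same on $\R^n$ under a suitable curvature assumption.

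For the one-variable problem, Liu and Zhang \cite{lz} later gave a necessary and sufficient condition for global existence. Without symmetry, the long-time results that we know of concern small data. Dai, Kong and Liu \cite{dkl} treat the stability of the static Euclidean metric for $n\ge5$. Kong, Liu and Wang \cite{klw} obtain a life-span of at least $c\,\varepsilon^{-4/3}$ for decaying conformal data of size $\varepsilon$ on $\R^2$.

We shall prove the conjecture in the following form.

\begin{Theorem}\label{T1}
Let $\M$ be diffeomorphic to $\R^n$, $n\ge2$, and let $g_0$ be any smooth Riemannian metric on $\M$. There is a complete flat metric $h$ on $\M$ such that, for every sufficiently large $\lambda$, the Cauchy problem (\ref{hgf})--(\ref{data}) with $k_0=\lambda^2h$ has a unique smooth solution on $[0,\infty)\times\M$. Moreover:

(a) $\frac12(g_0+tk_0)\le g(t)\le2(g_0+tk_0)$; in particular, $g(t)$ is complete for $t>0$;

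(b) $\sup_{\M}|\Rm(g(t))|_{g(t)}\le Ct^{-7/4}$ for all $t>0$;

(c) as $t\to\infty$, $g(t)/t$ converges to a complete flat metric, uniformly with all derivatives with respect to $h$. \hfill$\square$
\end{Theorem}

Every simply connected non-compact surface is diffeomorphic to $\R^2$, so the case $n=2$ is the conjecture for surfaces. No curvature assumption is needed in any dimension, and $g_0$ need not even be complete. Among simply connected manifolds, only $\R^n$ carries a complete flat metric, so only there can (c) hold.

For closed manifolds we prove two further results.

\begin{Theorem}\label{T2}
Let $(\M,h)$ be a closed flat manifold and let $g_0$ be any smooth metric on $\M$. Then the conclusions of Theorem \ref{T1} hold for all sufficiently large $\lambda$. \hfill$\square$
\end{Theorem}

\begin{Theorem}\label{T3}
Let $(\M,g_0)$ be a closed connected surface. There is a $k_0$ for which (\ref{hgf})--(\ref{data}) has a smooth solution for all $t\ge0$ if and only if $\chi(\M)\le0$. It can then be chosen so that $g(t)/t$ (if $\chi=0$) or $g(t)/t^2$ (if $\chi<0$) converges smoothly to a metric of constant curvature. \hfill$\square$
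\end{Theorem}

For conformal velocities, the obstruction $\chi>0$ is Theorem 6.1(a) of \cite{klx}, and we extend its area argument to all velocities. In contrast with \cite{klx}, the velocity in Theorem \ref{T1} is in general not conformal to $g_0$. We do not know whether a conformal one always exists, and we do not claim that the exponent $7/4$ is optimal.

The proof has three parts. We choose $h$ so large at infinity that, in Euclidean coordinates $y$ for $h$, the metric $g_0$ has size $|y|^{-2}$ up to logarithms. We then solve up to $t=1$ by correcting an approximate solution of high order. Finally we show that the expanding flat solution is stable under the slowly decaying perturbation which remains.

Several ingredients have precedents. Stabilization by expansion is familiar for the Euler equations \cite{se,gr,foow}. Differentiating in time to expose a wave operator goes back, for the Einstein equations, to \cite{cr}. The wave coordinates of Section 4 are a damped form of the DeTurck-type gauge in \cite{dkl}, and our time weights are those of the linear theory in \cite{wi}.

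Section 2 contains the local theory. Section 3 treats $0\le t\le1$, and Section 4 treats $t\ge1$. Theorem \ref{T1} is proved in Section 5, and Theorems \ref{T2} and \ref{T3} in Section 6.

Throughout, $\delta$ is the Euclidean metric, $\jb y=(1+|y|^2)^{1/2}$, $\p^j$ denotes all spatial derivatives of order $j$, and $\|\cdot\|$ is the $L^2$ norm. We fix a smooth function $0\le\zeta\le1$ which is supported in $|y|<2$ and equals $1$ for $|y|\le1$.

\section{Reduction to a symmetric hyperbolic system}

Equation (\ref{hgf}) is only weakly hyperbolic. Short-time existence on closed manifolds is discussed in \cite{dkl}. We also need finite propagation speed and a stability estimate, so we give an independent treatment.

For any smooth family of metrics put $k=g_t$, $m=g_{tt}$ and $E=E[g]=m+2\Ric(g)$. Let
\[
\beta(w)_j=\nabla^iw_{ij}-\tfrac12\nabla_j\operatorname{tr}w,\qquad(\mathcal LY)_{ij}=\nabla_iY_j+\nabla_jY_i .
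\]
We use the standard identities
\[
\beta(\Ric)=0,\qquad\beta(\mathcal LY)=\Delta Y+\Ric(Y),\qquad 2D\Ric[w]=-\Delta_Lw+\mathcal L\beta(w),
\]
where $\Delta_L$ is the Lichnerowicz Laplacian. Since $\beta(E)=\beta(m)$, they give
\[
E_{tt}-\mathcal L\beta(E)=m_{tt}-\Delta_Lm+2D^2\Ric[k,k].
\]
Apart from $g^{ab}\p_a\p_bm$, the only second spatial derivatives on the right are those of $g$ and $k$. They occur linearly, with coefficients depending on $(g,k,m)$. Hence
\begin{equation}\label{red}
E_{tt}-\mathcal L\beta(E)=m_{tt}-g^{ab}\p_a(\p_bm+\Phi_b)-f
\end{equation}
for universal smooth functions $\Phi_b(g,k,m,\p g,\p k)$ and $f(g,k,m,\p g,\p k,\p m)$.

Introduce
\[
U[g]=(g,k,m,p,g_a,k_a,A_a)=(g,\,k,\,m,\,m_t,\,\p_ag,\,\p_ak,\,\p_am+\Phi_a).
\]
By the chain rule, $\p_t\Phi_a$ is a smooth function $\dot\Phi_a(U)$. If $g$ solves (\ref{hgf}), then $U=U[g]$ solves
\begin{equation}\label{sys}
\begin{cases}
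\p_tg=k,\quad\p_tk=m,\quad\p_tm=p,\quad\p_tg_a=k_a,\quad\p_tk_a=A_a-\Phi_a(U),\\
\p_tp=g^{ab}\p_aA_b+f(U),\qquad\p_tA_a=\p_ap+\dot\Phi_a(U).
\end{cases}
\end{equation}
For an arbitrary family $g$, the same holds with $E_{tt}-\mathcal L\beta(E)$ added to the equation for $p$.

After the last equation is multiplied by $g^{ab}$, the system (\ref{sys}) is symmetric hyperbolic, with characteristic roots $0$ and $\pm|\xi|_g$. We use the standard theory of such systems (\cite[Ch.~2]{ma}, \cite[Ch.~16]{ta}). Smooth data which are periodic, or constant outside a compact set, have a local smooth solution with finite propagation speed. The solution continues as long as $U$ stays in a compact subset of $\{g>0\}$ and $\p U$ stays bounded.

\begin{Lemma}\label{L21}
Let the data for (\ref{hgf}) on $\R^n$ be smooth, and either periodic or equal to constants $\bar g>0$, $\bar k\ge0$ outside a compact set. Then there is a local smooth solution. It continues as long as $g^{-1}$, $g$, $g_t$ and their spatial derivatives stay bounded. \hfill$\square$
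\end{Lemma}

\pf Solve (\ref{sys}), choosing the initial values of $m$ and $p$ so that $E=E_t=0$ initially. The quantities $A_a-\Phi_a-\p_am$, $k_a-\p_ak$ and $g_a-\p_ag$ vanish initially, and in this order their time derivatives vanish. So $U=U[g]$, and (\ref{red}) gives $E_{tt}=\mathcal LY$ with $Y=\beta(E)$. Therefore
\[
Y_{tt}=\beta(\mathcal LY)+2\beta_t(E_t)+\beta_{tt}(E)=g^{ab}\p_a(\p_bY+\Xi_b)+\Xi,
\]
where $\Xi_b$ is linear in $(E,E_t)$ and $\Xi$ is linear in $(E,E_t,Y,\p Y)$, with smooth coefficients. Since $E_{tt}=\mathcal LY$, the derivative $\p_t\Xi_b$ is also linear in $(E,E_t,Y,\p Y)$. Thus $(E,E_t,Y,Y_t,\p_bY+\Xi_b)$ solves a linear homogeneous symmetric hyperbolic system with zero data, and $E=0$. The continuation statement is that for (\ref{sys}). \epf

\begin{Lemma}\label{L22}
Let $0\le t_0<t_1$, and let two smooth solutions of (\ref{hgf}) be defined on
\[
\Omega=\{(t,y):\ t_0\le t\le t_1,\ |y-y_1|\le3(\sqrt{t_1}-\sqrt t)\}.
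\]
If they have the same data at $t_0$, and one of them satisfies $g\ge\frac t2\delta$, then they agree on $\Omega$. \hfill$\square$
\end{Lemma}

\pf The difference of the two vectors $U$ solves a linear homogeneous symmetric hyperbolic system whose principal part is that of $g$. Its speeds are at most $\sqrt{2/t}<3/(2\sqrt t)$, so the energy inequality on $\Omega$ applies. \epf

\begin{Lemma}\label{L23}
Given an integer $s>n/2+1$ and $K\ge1$, there are $\eta_1,C_1>0$ with the following property. Let $g^*$ be a smooth family of metrics on $[0,T]\times\R^n$, $T\le1$, equal outside a compact set to $\bar g+t\bar k$ with constants $\bar g>0$, $\bar k\ge0$. Suppose that
\[
g^*\ge K^{-1}\delta,\qquad|\p_t^i\p^jg^*|\le K\quad(i\le4,\ j\le s+2).
\]
Let $g$ be a solution whose data equal $(\bar g,\bar k)$ outside a compact set, and put
\begin{gather*}
d(t)=\sum_{i\le2}\|\p_t^i(g-g^*)\|_{H^{s+1}}+\|\p_t^3(g-g^*)\|_{H^s},\\
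\mathcal E=\sup_t\sum_{i\le2}\|\p_t^iE[g^*]\|_{H^{s+2}}.
\end{gather*}
If $d(0)+\mathcal E\le\eta_1$, then $g$ exists on $[0,T]$ and $d(t)\le C_1(d(0)+\mathcal E)$. \hfill$\square$
\end{Lemma}

\pf Let $W=U[g]-U[g^*]$. As long as either is small, $\|W\|_{H^s}$ and $d$ are comparable. Subtract the two systems (\ref{sys}). This gives a symmetric hyperbolic system for $W$. Its right side consists of a smooth function of $(U[g^*],\p_{t,y}U[g^*],W)$ which vanishes at $W=0$, and a source of $H^s$ norm at most $C\mathcal E$. While $\|W\|_{H^s}$ is small, the $H^s$ energy estimate gives
\[
\|W(t)\|_{H^s}\le C\Big(\|W(0)\|_{H^s}+\mathcal E+\int_0^t\|W\|_{H^s}\Big),\qquad C=C(n,s,K).
\]
Gronwall's inequality, continuity and the embedding $H^s\subset C^1$ finish the proof. \epf

\section{The flow up to time one}

In this section the velocity is $\delta$ and the initial metric is small and slowly varying. Its eigenvalues need not be comparable.

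\begin{Theorem}\label{T31}
For each $N\ge2$ there are $N'$, $\theta_0\in(0,\frac14)$ and $C$ with the following property. Let $0<\theta\le\theta_0$ and $\theta^4\le\mu\le1$. Let $b$ be a smooth metric on $|y-y_0|\le2/\theta$ with
\begin{equation}\label{slow}
\mu\delta\le b\le\delta,\qquad|\p^jb|\le\mu\theta^j\quad(1\le j\le N').
\end{equation}
Then (\ref{hgf}) has a smooth solution on $[0,1]\times\{|y-y_0|\le1/\theta\}$ with data $(b,\delta)$. It satisfies $\frac12(b+t\delta)\le g\le\frac32(b+t\delta)$ and, for $j\le N$,
\begin{equation}\label{layer}
|\p^j(g-b-t\delta)|\le C(\mu+t)\theta^{2+j},\qquad|\p^j(g_t-\delta)|\le C\theta^{2+j}.
\end{equation}
\hfill$\square$
\end{Theorem}

\pf Take $y_0=0$ and replace $b$ by $b(0)+\zeta(\theta y)(b-b(0))$. Now $b$ is defined on $\R^n$, with $\mu\delta\le b\le\delta$ and $|\p^j(b-b(0))|\le C_j\mu\theta^j$ for $0\le j\le N'$. Fix an integer $s>N+n/2+1$. We put $N'=s+2J+4$, where $J$ is chosen below.

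\medskip\noindent{\it Step 1: an approximate solution.} Put $a=\mu+t$ and $\bar g=b(0)+t\delta$, and define
\[
[v]_r=\max_{i\le4,\ j\le r}\ \sup_{[0,1]\times\R^n}\theta^{-j}\,|(a\p_t)^i\p^jv| .
\]
Then $[vw]_r\le C[v]_r[w]_r$. Consider metrics $g=\bar g+av$ with $g\ge\frac a2\delta$ and $[v]_r$ bounded. Differentiating the inverse matrix shows that $[ag^{-1}]_r$ is bounded. Schematically,
\[
\Ric(g)=(ag^{-1})*\p^2v+(ag^{-1})*(ag^{-1})*\p v*\p v .
\]
For two such metrics, $ag^{-1}-a\tilde g^{-1}=-(ag^{-1})(v-\tilde v)(a\tilde g^{-1})$. Hence
\begin{equation}\label{ric}
[\Ric(g)]_{r-2}\le C\theta^2,\qquad[\Ric(g)-\Ric(\tilde g)]_{r-2}\le C\theta^2[v-\tilde v]_r .
\end{equation}
The operator $\mathcal Iw=a^{-1}\int_0^t(t-t')w(t')\,dt'$ satisfies $[\mathcal Iw]_r\le C[w]_r$, because $t\le a\le2$. Define
\[
v_0=\frac{b-b(0)}a,\qquad v_{l+1}=v_0-2\mathcal I\Ric(\bar g+av_l).
\]
We have $[v_0]_r\le C_r$ for $r\le N'$. If $\theta$ is small in terms of $J$, induction with (\ref{ric}) gives
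\[
[v_l-v_{l-1}]_{N'-2l}\le C_J\theta^{2l},\qquad\bar g+av_l\ge\tfrac12(b+t\delta)\ge\tfrac a2\delta\qquad(1\le l\le J).
\]
The family $g^*=\bar g+av_J$ has data $(b,\delta)$ and equals $\bar g$ for $|y|\ge2/\theta$. Since $\p_t^2g^*=-2\Ric(\bar g+av_{J-1})$, we have
\begin{equation}\label{app}
[v_J-v_0]_{s+2}\le C_J\theta^2\le1,\qquad[E[g^*]]_{s+2}\le C_J\theta^{2J+2}.
\end{equation}

\medskip\noindent{\it Step 2: correction on dyadic intervals.} Let $g$ be the solution with data $(b,\delta)$. Put $\ell_\nu=2^\nu\mu$ and $t_\nu=\ell_\nu-\mu$, for those $\nu\ge0$ with $t_\nu<1$. Then $\nu\le\log_2(2/\mu)$. On $[t_\nu,t_\nu+\ell_\nu]\cap[0,1]$ substitute
\[
t=t_\nu+\ell_\nu\hat t,\qquad y=S_\nu z,\qquad S_\nu=\ell_\nu\,\bar g(t_\nu)^{-1/2},\qquad\hat g=\ell_\nu^{-2}S_\nu^*g .
\]
This preserves (\ref{hgf}). Since $\ell_\nu\delta\le\bar g(t_\nu)\le2\delta$, we have $|S_\nu|\le C$ and $|S_\nu^{-1}|\le C/\mu$. The family $g^*$ becomes
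\[
\hat g^*=\delta+\hat t\,\ell_\nu\bar g(t_\nu)^{-1}+\bar g(t_\nu)^{-1/2}(av_J)\,\bar g(t_\nu)^{-1/2}.
\]
Here $\ell_\nu\le a\le2\ell_\nu$. Also $g^*\ge c\bar g$, because $b(0)\le b+C\mu\delta\le(1+C)b$. So $\hat g^*$ satisfies the hypotheses of Lemma \ref{L23} with a constant $K=K(n,s)$ which is {\it independent of $J$}.

The error $E[\hat g^*]=S_\nu^*E[g^*]$ is supported in a set of volume at most $C(\theta\mu)^{-n}\le C\theta^{-5n}$. By (\ref{app}), on each interval
\[
\mathcal E\le\mathcal E_*:=C_J\theta^{2J+2-5n/2}.
\]
At $t=0$, the difference $g-g^*$ and its first time derivative vanish, while the next two time derivatives are $-E[g^*]$ and $-\p_tE[g^*]$. Thus $d(0)\le\mathcal E_*$ on the first interval. The eigenvalues of the symmetric matrix $S_{\nu+1}^{-1}S_\nu$ lie in $[\frac12,1]$. Passing to the next interval therefore multiplies $d$ by at most $C(n,s)$.

By induction, Lemma \ref{L23} gives on the $\nu$th interval
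\[
d\le C_2^{\nu+1}\mathcal E_*\le C\theta^{-4\log_2C_2}\,\mathcal E_*,
\]
provided that the right side is small. Here $C_2=C_2(n,s)\ge2$. By the Sobolev inequality, $|\p_t^i\p^j(g-g^*)|\le C\mu^{-N-1}d$ in the original variables, for $i\le1$ and $j\le N$.

We can therefore choose $J$, and then $\theta_0$, so that $g$ exists on $[0,1]$ and these derivatives are at most $\mu\theta^{N+2}$. Since $g^*-b-t\delta=a(v_J-v_0)$, estimate (\ref{layer}) follows from (\ref{app}). Its case $j=0$ gives the two-sided bound on $g$, after decreasing $\theta_0$. \epf

\section{Global existence and asymptotic behavior of expanding solutions}

Put $\sigma=\lfloor n/2\rfloor-1$, so that $\sigma\ge0$ and $\frac n2-\frac32\le\sigma\le\frac n2-1$.

\begin{Theorem}\label{T41}
There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Let data on $\R^n$ at $t=1$ satisfy
\begin{equation}\label{small}
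|\p^j(g-\delta)|+|\p^j(g_t-\delta)|\le c_j\jb x^{-7/4-j}\qquad(j\ge0),
\end{equation}
where $c_j<\infty$ for all $j$ and $c_j\le\varepsilon_0$ for $j\le\sigma+3$. Then (\ref{hgf}) has a smooth solution for $t\ge1$ with
\[
\tfrac34t\delta\le g\le\tfrac54t\delta,\qquad|\Rm|_g\le Ct^{-7/4}.
\]
Moreover, $g/t$ converges uniformly with all derivatives to a complete flat metric. \hfill$\square$
\end{Theorem}

Until the end of the proof we assume that the data equal $(\delta,\delta)$ outside a compact set. Put
\[
g=t\gamma,\qquad t=\tau^2/4,\qquad\kappa=\p_\tau\gamma,\qquad L=\p_\tau^2+\tfrac3\tau\p_\tau .
\]
Then (\ref{hgf}) becomes $L\gamma=-2\Ric(\gamma)$ for $\tau\ge2$. The limit of $\gamma$ need not be $\delta$, so we use moving coordinates. Define functions $F^1,\dots,F^n$ by the linear problem
\[
LF^A=\Delta_\gamma F^A,\qquad\tau=2:\quad F^A=x^A,\quad\p_\tau F^A=0,
\]
and set
\[
G^{AB}=\langle dF^A,dF^B\rangle_\gamma,\qquad H=G-I,\qquad X^A=\p_\tau F^A .
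\]
At each time $F-x$ is bounded, so $F$ is proper. It is therefore a diffeomorphism of $\R^n$ as long as $G>0$.

We use $y=F(\tau,x)$ as coordinates, and $\p$ and all norms now refer to $y$. The inverse metric is $G$, and the time derivative at fixed $x$ is $D=\p_\tau+X\cdot\p$. Put
\[
\Pi=DG,\qquad Z=(\p G,\Pi,\p X),\qquad P=G^{AB}\p_A\p_B .
\]
For a symmetric matrix function $W$ let
\[
(\mathcal BW)^A=\p_BW^{AB}-\tfrac12G^{AB}\operatorname{tr}(G^{-1}\p_BW).
\]
Then $\Delta_\gamma y^A=(\mathcal BG)^A$. Finally, set $Q=PX-\mathcal B\Pi$.

We write $\N_j$ for any finite sum of terms
\[
\phi(G)\,\p^{p_1}G\cdots\p^{p_l}G\;\p^qZ\,\p^{q'}Z,\qquad l\ge0,\quad p_i\ge1,\quad\textstyle\sum p_i+q+q'=j,
\]
with $\phi$ smooth. Thus $\p\N_j=\N_{j+1}$. Moser's inequality \cite[Ch.~13]{ta} states that
\[
\Big\|\prod_i\p^{j_i}w_i\Big\|\le C\sum_i\|\p^jw_i\|\prod_{l\ne i}\|w_l\|_\infty,\qquad j=\sum_ij_i .
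\]
For $\|H\|_\infty\le\frac12$ it gives
\begin{equation}\label{moser}
\|\N_j\|\le C_j\big(\|Z\|_\infty\|\p^jZ\|+\|Z\|_\infty^2\|\p^jH\|\big).
\end{equation}

\begin{Lemma}\label{L41}
It holds that
\begin{equation}\label{eqs}
(D+\tfrac3\tau)\Pi=PG+\N_0,\qquad(D+\tfrac3\tau)X=\mathcal BG,\qquad(D+\tfrac3\tau)Q=\N_1 .
\end{equation}
\hfill$\square$
\end{Lemma}

\pf At fixed $x$ we have $L\gamma^{ij}=2R^{ij}+2\kappa^{il}\kappa_l^j$. Compute $LG^{AB}$ from this, and $\Delta_\gamma G^{AB}$ from Bochner's formula. The Ricci terms cancel, and the terms in $dLF$ cancel those in $d\Delta_\gamma F$. What remains is
\[
(L-\Delta_\gamma)G^{AB}=2\langle dX^A-\kappa\,dF^A,\,dX^B-\kappa\,dF^B\rangle-2\langle\nabla^2F^A,\nabla^2F^B\rangle .
\]
In the coordinates $y$, the components of $-\nabla^2F^A$ are the Christoffel symbols, and
\begin{equation}\label{kappa}
\kappa^{AB}=G^{AC}\p_CX^B+G^{BC}\p_CX^A-\Pi^{AB}.
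\end{equation}
Since also $\Delta_\gamma G=PG+\N_0$, the first equation follows. The second is the equation for $F$.

For the third, the relation $[D,\p_A]=-\p_AX\cdot\p$ shows that $[D,P]X$ and $[D,\mathcal B]\Pi$ are of type $\N_1$. Hence
\[
(D+\tfrac3\tau)Q=P\mathcal BG-\mathcal BPG+\N_1 .
\]
The third derivatives of $G$ cancel, because $P$ is a scalar operator. The remaining terms are of type $\N_1$. \epf

For $j\ge\sigma$, let $I_j$ be the value at $\tau=2$ of
\[
\sum_{i=\sigma}^{j+1}\|\p^iH\|+\sum_{i=\sigma}^j\|\p^i\Pi\|+\sum_{i=\sigma}^{j-1}\|\p^iQ\| .
\]
Orders below $\sigma$ are omitted because (\ref{small}) does not control them.

\begin{Lemma}\label{L42}
Let $\eta>0$ be small in terms of $n$, and suppose that
\begin{equation}\label{boot}
\|H\|_\infty+\tau^{11/8}\|Z\|_\infty\le\eta\qquad\text{on }[2,T].
\end{equation}
Then on $[2,T]$, with constants independent of $T$,
\begin{equation}\label{dec}
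\|\p^\sigma Z\|\le CI_{\sigma+1}\tau^{-3/4},\qquad\|\p^jZ\|\le C_jI_j\tau^{-3/2}\quad(j>\sigma).
\end{equation}
\hfill$\square$
\end{Lemma}

\pf Define
\begin{align*}
M_\sigma(\tau)&=\sup_{2\le s\le\tau}\big(\|\p^\sigma H\|+\|\p^\sigma X\|+s^{3/4}\|\p^\sigma Z\|\big),\\
M_j(\tau)&=\sup_{2\le s\le\tau}s^{3/2}\|\p^jZ\|\qquad(j>\sigma).
\end{align*}

\noindent{\it Step 1: two energies.} Let $u=\p^jH$ and $\pi=\p^j\Pi$. Differentiating (\ref{eqs}) gives
\[
Du=\pi+r,\qquad(D+\tfrac3\tau)\pi=\p_A(G^{AB}\p_Bu)+\N_j ,
\]
where $r=[X\cdot\p,\p^j]H$. We have $\p r=\N_j$ and, by Moser's inequality,
\begin{equation}\label{r}
\|r\|\le C\|Z\|_\infty(\|\p^jH\|+\|\p^jX\|).
\end{equation}
For a constant $c$ put $q=\pi+cu/\tau$. Then
\begin{align*}
Du&=q-\tfrac c\tau u+r,\\
Dq&=\p_A(G^{AB}\p_Bu)-\tfrac{3-c}\tau q+\tfrac{c(2-c)}{\tau^2}u+\tfrac c\tau r+\N_j .
\end{align*}
Recall that $\frac d{d\tau}\int w=\int(Dw+w\operatorname{div}X)$. Up to terms containing $Z$, $r$ or $\N_j$, we find that $\frac12\frac d{d\tau}\int(q^2+G(\p u,\p u))$ equals
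\[
-\frac{3-c}\tau\int q^2-\frac c\tau\int G(\p u,\p u)+\frac{c(2-c)}{\tau^2}\int qu .
\]

For $j=\sigma$ take $c=1$ and $e_\sigma^2=\int(q^2+G(\p u,\p u)+u^2/\tau^2)$. The main terms of $\frac12\frac d{d\tau}e_\sigma^2$ add up to $-\tau^{-1}e_\sigma^2-\tau^{-1}\|q-u/\tau\|^2$. Thus
\begin{equation}\label{e1}
(\tau e_\sigma)'\le C\tau\big(\|Z\|_\infty e_\sigma+\|\N_\sigma\|+\|r\|/\tau\big).
\end{equation}
For $j>\sigma$ take $c=\frac32$ and $e_j^2=\int(q^2+G(\p u,\p u))$. Then
\begin{equation}\label{e2}
(\tau^{3/2}e_j)'\le\tau^{-1/2}\|\p^jH\|+C\tau^{3/2}\big(\|Z\|_\infty e_j+\|\N_j\|+\|r\|/\tau\big).
\end{equation}
Since $\int\|Z\|_\infty\,d\tau\le3\eta$, Gronwall's inequality absorbs the terms $\|Z\|_\infty e_j$.

\medskip\noindent{\it Step 2: the lowest order.} For $j=\sigma$, (\ref{moser}), (\ref{boot}) and (\ref{r}) give $\tau\|\N_\sigma\|+\|r\|\le C\eta\tau^{-9/8}M_\sigma$. By (\ref{e1}),
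\begin{equation}\label{low}
\|\p^\sigma H\|+\tau\|\p^{\sigma+1}H\|+\tau\|\p^\sigma\Pi\|\le C(I_\sigma+\eta M_\sigma).
\end{equation}
The equation for $X$ and Moser's inequality now give
\begin{align*}
\Big(\frac d{d\tau}+\frac3\tau\Big)\|\p^\sigma X\|&\le C\|\p^{\sigma+1}H\|+C\|Z\|_\infty\big(\|\p^\sigma H\|+\|\p^\sigma X\|\big)\\
&\le C\tau^{-1}(I_\sigma+\eta M_\sigma).
\end{align*}
As $X=0$ at $\tau=2$, we obtain
\begin{equation}\label{lowX}
\|\p^\sigma X\|\le C(I_\sigma+\eta M_\sigma).
\end{equation}

\medskip\noindent{\it Step 3: the orders $j>\sigma$.} Put $M_{<j}=M_\sigma+\dots+M_{j-1}$ and $K_j=\sup_{s\le\tau}s\|\p^jH\|$. We have
\[
\|\p^{j-1}H\|\le M_{<j},\qquad\|\p^jH\|,\ \|\p^jX\|\le\|\p^{j-1}Z\|\le\tau^{-3/4}M_{<j}.
\]
So (\ref{moser}), (\ref{boot}) and (\ref{r}) imply
\begin{gather*}
\tau^{3/2}(\|\N_j\|+\|r\|/\tau)\le C\eta\tau^{-11/8}(M_j+M_{<j}),\\
\tau^{3/2}\|\N_{j-1}\|\le C\eta M_{<j}.
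\end{gather*}
The energy $e_j$ and $K_j$ control $\p^{j+1}H$ and $\p^j\Pi$. To control $\p^{j+1}X$ we use $Q$. Its equation gives $(D+\frac3\tau)\p^{j-1}Q=\N_j$, and hence
\[
(\tau^{3/2}\|\p^{j-1}Q\|)'\le C\tau^{3/2}\big(\|Z\|_\infty\|\p^{j-1}Q\|+\|\N_j\|\big).
\]
Its definition gives $P\p^{j-1}X=\p^{j-1}Q+\mathcal B\p^{j-1}\Pi+\N_{j-1}$. For small $\eta$ we have $\|\p^2w\|\le2\|Pw\|$, so
\[
\|\p^{j+1}X\|\le C\big(\|\p^{j-1}Q\|+\|\p^j\Pi\|+\|\N_{j-1}\|\big).
\]
Combining these estimates with (\ref{e2}), we get
\[
M_j(\tau)\le C_j\Big(I_j+K_j+\eta M_{<j}+\int_2^\tau s^{-11/8}M_j(s)\,ds\Big).
\]
By Gronwall's inequality,
\begin{equation}\label{high}
M_j\le C_j(I_j+K_j+\eta M_{<j}).
\end{equation}

\medskip\noindent{\it Step 4: conclusion.} By (\ref{low}) and (\ref{high}), $M_{\sigma+1}\le C(I_{\sigma+1}+\eta M_\sigma)$. Together with (\ref{lowX}) this gives
\[
\|\p^{\sigma+1}X\|\le\|\p^\sigma X\|^{1/2}\|\p^{\sigma+2}X\|^{1/2}\le C\tau^{-3/4}(I_{\sigma+1}+\eta M_\sigma).
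\]
Thus $M_\sigma\le C(I_{\sigma+1}+\eta M_\sigma)$. For small $\eta$ we conclude that $M_\sigma+M_{\sigma+1}\le CI_{\sigma+1}$. For $j\ge\sigma+2$ we have $K_j\le M_{j-1}$. So (\ref{high}) gives $M_j\le C_jI_j$ by induction, with no further condition on $\eta$. \epf

\pf[ of Theorem \ref{T41}] Since $\frac74+\sigma>\frac n2$, hypothesis (\ref{small}) bounds each $I_j$ in terms of $c_0,\dots,c_{j+1}$, and gives $I_{\sigma+2}\le C\varepsilon_0$.

Assume (\ref{boot}). Split the Fourier integral for $Z$ at $|\xi|=1/\tau$ and $|\xi|=1$. By Cauchy--Schwarz and (\ref{dec}),
\begin{equation}\label{split}
\begin{aligned}
\|Z\|_\infty&\le C\big(\tau^{-1}\|\p^\sigma Z\|+(\ln\tau)^{1/2}\|\p^{\sigma+1}Z\|+\|\p^{\sigma+2}Z\|\big)\\
&\le CI_{\sigma+2}\,\tau^{-11/8}.
\end{aligned}
\end{equation}
Integrating $DH=\Pi$ then gives $\|H\|_\infty\le C\varepsilon_0$. For small $\varepsilon_0$, (\ref{boot}) thus holds with $\eta/2$ in place of $\eta$. By continuity, (\ref{boot}) and (\ref{dec}) hold on the whole interval of existence.

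For $i\ge1$ we have $i+n/2>\sigma+1$, so (\ref{dec}) gives $\|\p^iZ\|_\infty\le C_i\tau^{-3/2}$. In particular,
\[
|\Rm(g)|_g=t^{-1}|\Rm(\gamma)|_\gamma\le Ct^{-1}(|\p^2G|+|\p G|^2)\le Ct^{-7/4}.
\]

We now return to the coordinates $x$. We have $\p_\tau F=X(\tau,F)$, and $\|\p^iX\|_\infty$ is integrable in $\tau$ for each $i\ge1$. So $dF$ and all its derivatives are bounded uniformly in time. By (\ref{kappa}),
\begin{equation}\label{kx}
|\kappa|\le C\eta\tau^{-11/8},\qquad|\p_x^i\kappa|\le C_i\tau^{-11/8}.
\end{equation}
For small $\eta$ it follows that $|\gamma-\delta|\le\frac14$ and that all $\p_x^i\gamma$ are bounded. By Lemma \ref{L21} the solution is global.

For general data, multiply $g-\delta$ and $g_t-\delta$ at $t=1$ by $\zeta(x/\Lambda)$, where $\Lambda\ge1$. This preserves (\ref{small}) up to constants independent of $\Lambda$. By Lemma \ref{L22}, on any compact subset of spacetime the resulting solutions are independent of $\Lambda$ for large $\Lambda$. Their limit is a global solution with the same estimates. By (\ref{kx}), $\gamma$ converges uniformly with all derivatives. The limit is comparable with $\delta$, and it is flat because $|\Rm(\gamma)|\le C\tau^{-3/2}$. \epf

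\section{Choice of the initial velocity --- Proof of Theorem 1.1}

We identify $\M$ with $\R^n$. The following lemma is the reason why no hypothesis on $g_0$ is needed.

\begin{Lemma}\label{L51}
For every smooth metric $g_0$ on $\R^n$ there is a diffeomorphism $\Psi$ of $\R^n$ such that, for all $\varepsilon>0$ and $j\ge0$,
\[
\Psi^*g_0\ge c_\varepsilon\jb y^{-2-\varepsilon}\delta,\qquad|\p^j(\Psi^*g_0)|\le C_{j,\varepsilon}\jb y^{-2+\varepsilon-j},
\]
with $c_\varepsilon>0$. \hfill$\square$
\end{Lemma}

\pf Choose numbers $s_1\ge1$, $s_{i+1}\ge s_i+1$ so large that
\[
|g_0^{-1}|\le s_i,\qquad|\p^jg_0|\le s_i\qquad\text{for }|x|\le i+3,\ j\le i .
\]
Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Put
\[
\rho(s)=1+\arctan s+\sum_i\psi(s-s_i),\qquad\Psi(y)=\rho(s)\frac y{\jb y},\qquad s=\ln\jb y .
\]
For $s\ge0$ we have $1\le\rho\le3+s$ and $\rho'\ge(1+s^2)^{-1}$. Each derivative of $\rho$ of positive order is bounded, and $\rho\to\infty$.

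The tangential and radial eigenvalues of $d\Psi$ are $\rho/\jb y$ and $(\rho+|y|^2\rho')/\jb y^3$. Both are at least $\jb y^{-1}(1+s^2)^{-1}$. So $\Psi$ is a diffeomorphism. It satisfies $|\p^j\Psi|\le C_j(1+s)\jb y^{-j}$.

If $s_i\le s\le s_{i+1}$, then $|\Psi(y)|\le i+3$. Hence $|g_0^{-1}|$ and $|\p^jg_0|$, evaluated at $\Psi(y)$, are at most $C_j(1+s)$. By the chain rule, the stated bounds hold with powers of $1+s$ in place of $\jb y^\varepsilon$. \epf

\pf[ of Theorem \ref{T1}] Let $h=(\Psi^{-1})^*\delta$, which is complete and flat. For $\lambda\ge1$, pull back by $y\mapsto\Psi(y/\lambda)$. The data $(g_0,\lambda^2h)$ become $(b,\delta)$, where $b(y)=\lambda^{-2}(\Psi^*g_0)(y/\lambda)$. Put $\varrho(y)=(\lambda^2+|y|^2)^{1/2}$. Lemma \ref{L51} gives, uniformly in $\lambda$,
\begin{equation}\label{b}
b\ge c_\varepsilon\varrho^{-2-\varepsilon}\delta,\qquad|\p^jb|\le C_{j,\varepsilon}\varrho^{-2+\varepsilon-j}.
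\end{equation}

Fix $N\ge2$ and a point $y_0$, and set
\[
\varepsilon=\frac1{32(N+2)},\qquad\varrho_0=\varrho(y_0),\qquad\theta=\varrho_0^{-1+4\varepsilon},\qquad\mu=\varrho_0^{-2-2\varepsilon}.
\]
Then $\theta^4\le\mu$. If $\varrho_0$ is large, $\varrho$ is comparable with $\varrho_0$ on $|y-y_0|\le2/\theta$. There we have $\mu\delta\le b\le\frac12\delta$ and
\[
|\p^jb|\le C\mu\varrho_0^{3\varepsilon-j}\le\mu\theta^j\qquad(1\le j\le N').
\]
So Theorem \ref{T31} applies at $y_0$ whenever $\varrho(y_0)$ exceeds a number $\varrho_N$ independent of $\lambda$. Since $\theta^{2+j}\le\varrho_0^{-15/8-j}$ for $j\le N$, the resulting solution satisfies, at $(1,y_0)$,
\begin{equation}\label{one}
|\p^j(g-\delta)|+|\p^j(g_t-\delta)|\le C_N\varrho_0^{-15/8-j}\le C_N\lambda^{-1/8}\jb{y_0}^{-7/4-j}\quad(j\le N).
\end{equation}

Take $N=\sigma+3$ and $\lambda>\varrho_N$. Then Theorem \ref{T31} applies at every point. Restrict each local solution to $[0,1]\times\{|y-y_0|<1\}$. As $1/\theta>4$, Lemma \ref{L22} shows that these restrictions agree on overlaps. They define a smooth solution on $[0,1]\times\R^n$ which satisfies (a). By (\ref{slow}) and (\ref{layer}), $|\Rm|_g\le C\theta^2/(\mu+t)\le C/t$. This gives (b) for $t\le1$.

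For large $\lambda$, (\ref{one}) gives (\ref{small}) with $c_j\le\varepsilon_0$ for $j\le\sigma+3$. For any larger $N$, (\ref{one}) still holds where $\varrho>\varrho_N$, by Lemma \ref{L22}. The remaining set is compact and the solution is smooth, so every $c_j$ is finite.

Theorem \ref{T41} now continues the solution to all $t\ge1$ and gives (b) and (c). It also gives (a), since $b\le\frac12\delta$. Finally, $g\ge\frac t2\delta$, so Lemma \ref{L22} gives uniqueness among all smooth solutions. \epf

\section{Closed manifolds --- Proofs of Theorems 1.2 and 1.3}

\pf[ of Theorem \ref{T2}] By Bieberbach's theorem, $(\M,h)$ has a finite regular covering by a flat torus $\R^n/\Gamma$. By uniqueness, a solution with lifted data descends to $\M$. So it suffices to treat the torus.

After dilation the data are $(b,\delta)$ on $\R^n/\lambda\Gamma$, with $b(y)=\lambda^{-2}g_0(y/\lambda)$. For large $\lambda$, Theorem \ref{T31} applies at every point, with $N=\sigma+3$, $\mu=c\lambda^{-2}$ and $\theta=C/\lambda$. As in Section 5 we obtain a solution on $[0,1]$, and it is periodic by uniqueness. At $t=1$,
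\[
|\p^j(g-\delta)|+|\p^j(g_t-\delta)|\le C\lambda^{-2-j}\qquad(j\le\sigma+3).
\]

We repeat Section 4 with $F-x$ periodic and with norms taken on $\R^n/\lambda\Gamma$. All $I_j$ are finite, and $I_{\sigma+2}\le C\lambda^{n/2-2-\sigma}\le C\lambda^{-1/2}$. Moser's inequality holds on tori and is invariant under dilation. So Lemma \ref{L42} holds with constants independent of $\lambda$.

The dual lattice has at most $C(\lambda r)^n$ nonzero points in $|\xi|\le r$. Hence (\ref{split}) holds, uniformly in $\lambda$, for $Z$ minus its mean. The only component of $Z$ which can have nonzero mean is $\Pi$. Averaging its equation and integrating by parts gives
\[
|\overline\Pi'+3\overline\Pi/\tau|\le C\|Z\|_\infty^2\le C\eta^2\tau^{-11/4},
\]
so $|\overline\Pi|\le C(\lambda^{-2}+\eta^2)\tau^{-7/4}$.

Thus (\ref{boot}) implies the same bound with $C(\lambda^{-1/2}+\eta^2)$ in place of $\eta$. This is at most $\eta/2$ if we first take $\eta$ small and then $\lambda$ large. The rest of the proof is unchanged. \epf

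\pf[ of Theorem \ref{T3}] The case $\chi=0$ is contained in Theorem \ref{T2}.

Suppose that $\chi>0$. Let $g(t)$ be any solution, let $V(t)$ be its area, and let $k^\circ$ be the trace-free part of $k=g_t$. By the Gauss--Bonnet formula,
\begin{align*}
V''&=\int_{\M}\Big(\tfrac12\operatorname{tr}g_{tt}-\tfrac12|k|^2+\tfrac14(\operatorname{tr}k)^2\Big)dA\\
&=-4\pi\chi-\tfrac12\int_{\M}|k^\circ|^2\,dA\ \le\ -4\pi\chi .
\end{align*}
So $V$ cannot stay positive for all time.

Suppose that $\chi<0$. By uniformization, $g_0=u_0h$ with $h$ of curvature $-1$. Take $k_0=\lambda h$ with $\lambda\ge1$. For $g=uh$ the flow is the quasilinear wave equation $u_{tt}=\Delta\ln u+2$, where $\Delta=\Delta_h$ (see \cite[Section 6]{klx}). Put $a=1+\lambda t+t^2$ and $v=u-a$. Then
\[
v_{tt}=\Delta\ln u,\qquad t=0:\quad v=u_0-1,\quad v_t=0 .
\]
For $i\ge2$ let $z=\Delta^iv$ and $e_i^2=\int(z_t^2+u^{-1}|\nabla z|^2)\,dA_h$. Note that $e_i(0)$ does not depend on $\lambda$.

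Suppose that $e_2\le e_2(0)+1$ on $[0,T]$. Since $v_t$ has mean zero, we get $\|v_t\|_{C^1}\le C$ and $\|v\|_{C^1}\le C(1+t)$, with $C$ independent of $\lambda$ and $T$. For large $\lambda$ it follows that $u_t\ge\lambda/2+2t>0$ and $C^{-1}a\le u\le Ca$.

By Leibniz' rule, $z_{tt}=\operatorname{div}(u^{-1}\nabla z)+f$, where $f$ is a sum of terms
\[
u^{-l}\,\nabla^{j_1}v*\dots*\nabla^{j_l}v,\qquad l\ge2,\quad j_p\ge1,\quad\textstyle\sum j_p=2i+2 .
\]
Moser's inequality, elliptic regularity and the bound $1+t\le a$ give
\[
\|f\|\le C_i(1+t)a^{-2}\|\nabla z\|\le C_i(1+t)a^{-3/2}e_i .
\]
The time derivative of the weight $u^{-1}$ is negative. Therefore
\[
e_i'\le C_i(1+t)a^{-3/2}e_i .
\]
By dominated convergence, $\int_0^\infty(1+t)a^{-3/2}dt\to0$ as $\lambda\to\infty$. For large $\lambda$ this improves the assumed bound on $e_2$, which therefore persists. Then every $e_i$ is bounded.

Hence the solution is global, and $\|v\|_{C^j}\le C_j(1+t)$ for all $j$. It follows that $g(t)/t^2\to h$ smoothly. \epf

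\end{document}
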